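\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\E}{\mathrm E}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}

\title{Quantum search and counting with optimum guaranteed cost\\ when the number of marked items is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oracle marks an unknown number $t\ge1$ of $N$ items. Finding a marked item, or estimating $t$ with a given relative accuracy, takes a number of quantum queries of order $\sqrt{N/t}$. The best possible constant in the expected number of queries is determined for both tasks, over all quantum algorithms with arbitrary intermediate measurements and stopping rules. For search it is $\nu/2=1.0030\ldots$, where $1/\nu$ is the largest eigenvalue of a logarithmic kernel. For counting, the highest confidence that can be guaranteed with a given constant is the value of an extremal problem for band-limited functions. This value reduces to a prolate spheroidal eigenvalue as the relative error tends to zero. Algorithms are given that attain these limits for all $N$ and $t$, up to an additive constant in the number of queries.
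\end{abstract}

\section{Introduction}\label{s:intro}

Consider a string $x\in\{0,1\}^N$ that is accessed through the quantum oracle $|i,b\rangle\mapsto|i,b\oplus x_i\rangle$. Item $i$ is \emph{marked} if $x_i=1$. The number $t$ of marked items is positive but otherwise unknown, and $p=t/N$. In \emph{search}, a marked item has to be found. In \emph{approximate counting}, numbers $\mu_1,\mu_2>1$ are given and an estimate $\hat p$ is required with $p/\mu_2\le\hat p\le p\mu_1$. In either case the probability of a correct answer will be called the \emph{confidence}. An algorithm has to learn the scale of $p$ as it runs, so its number of queries $T$ is random. The cost is measured by $\E[T]$.

For both tasks the optimum cost has order $\sqrt{N/t}$ \cite{Grover,BBHT,BHMT,NW}, and much work has gone into the constant. When $t$ is known, search can be done with about $0.69\sqrt{N/t}$ expected queries. For unknown $t$, Boyer, Brassard, H\o yer and Tapp \cite{BBHT} obtained the constant $9/4$, and their analysis was refined in \cite{Cade}. Mizel \cite{Mizel} proposed a Grover iteration with decreasing damping, and found numerically that ignorance of $t$ then costs a factor of about $1.5$. Recently, Fang and Heunen \cite{FH} have proved that a weakly measured loop achieves a constant of approximately $1.01$, in Grover iterations. The lower bounds known to us, such as those in \cite{BBHT,Zalka}, apply equally when $t$ is known, and so cannot exceed $0.69$. For counting, the algorithms of \cite{BHMT,AR} and the lower bound of \cite{NW} agree only up to unspecified factors. Small constants have been sought mainly for the additive-error version, and by simulation \cite{RF,Labib}.

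This leaves the optimum constant open for both tasks. The aims of the present paper are:
\begin{itemize}
\item to find the highest confidence that any quantum algorithm can guarantee for all $t$, if its expected cost is limited to $k\sqrt{N/t}$ plus a term of lower order;
\item to construct algorithms that attain this confidence.
\end{itemize}

The method comes from a classical problem. Mendo and Hernando \cite{MH} found the optimum guaranteed confidence in inverse binomial sampling. They averaged the confidence over a geometric grid of small values of $p$, and bounded the contribution of each possible observation separately. They then showed that an estimator inversely proportional to the stopping time attains the bound for all $p$, after a small correction and under mild conditions. The same plan is followed here, with two differences. First, the grid is also averaged over its offset, which gives the scale-invariant measure familiar from minimax theory \cite{Kiefer}. Second, the likelihood of an observation is no longer given. The algorithm designer chooses it, subject to the degree constraint of the polynomial method \cite{BBCMW}. It turns out that this constraint is essentially the only one, even when different observations are made at different times.

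Section~\ref{s:asym} states the limits on the guaranteed confidence. Section~\ref{s:opt} describes a quantum counterpart of inverse sampling that attains them. Section~\ref{s:disc} compares the results with earlier work, and the proofs are collected in Section~\ref{s:proofs}.

\section{Asymptotic analysis}\label{s:asym}

An \emph{algorithm} alternates queries with arbitrary quantum operations that do not depend on $x$, including measurements and random choices. It decides from its classical record when to stop and what to output. Every application of the oracle counts as one query. An algorithm has \emph{budget} $(k,D)$, where $k>0$ and $D$ is a positive integer, if
\begin{equation}\label{e:budget}
\E[T]\le k\sqrt{N/t}+D\qquad\text{for every }x\ne0.
\end{equation}
It \emph{guarantees} confidence $c$ if its answer is correct with probability at least $c$ for every $x\neq0$. The following notation is used throughout:
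\[
\theta=\arcsin\sqrt p,\qquad R=\sqrt{\mu_1\mu_2},\qquad L=\log(\sqrt N/D),\qquad \sinc z=\frac{\sin z}{z}.
\]

Let $\cB$ be the class of functions
\begin{equation}\label{e:B}
B(z)=\int_{-1}^1b(u)e^{iuz}\dd u,\qquad b\in L^2(-1,1)\text{ real},
\end{equation}
and let $\cB_0$ be the subclass with $B(0)=0$. Note that $|B|$ is even on the real line. For $a>0$, define
\begin{equation}\label{e:forms}
I(B)=\int_0^\infty|B(z)|^2\frac{\mathrm dz}{z},\qquad
J(B)=\int_0^\infty|B(z)|^2\dd z,\qquad
\Gamma_a(B)=\int_a^{Ra}|B(z)|^2\frac{\mathrm dz}{z}.
\end{equation}
These quantities arise as follows. For small $\theta$, an outcome reached after $n$ queries has probability roughly $|B(2n\theta)|^2$ for some $B\in\cB$. Under the measure $\mathrm d\theta/\theta$, this outcome contributes $I(B)$ to the total probability and $J(B)/2$ to the normalized cost $\theta\,\E[T]$. In counting, it is a correct answer only on an interval of the form $[a,Ra]$, and so it contributes $\Gamma_a(B)$ to the confidence.

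The constant that governs search is
\begin{equation}\label{e:nu}
\nu=\inf\{J(B):B\in\cB_0,\ I(B)=1\}.
\end{equation}

\begin{proposition}\label{p:nu}
The infimum in \eqref{e:nu} is attained with $b$ odd. The number $1/\nu$ is the largest eigenvalue of the integral operator $\mathcal K$ on $L^2(0,1)$ with kernel $\pi^{-1}\log|(u+v)/(u-v)|$, and
\[
2.006<\nu<2.0062.
\]
\end{proposition}

The same number occurs in hydrodynamics, as the lowest sloshing eigenvalue of a half-plane with one aperture \cite{HTW}.

\begin{theorem}\label{t:searchlow}
If a search algorithm with budget $(k,D)$ guarantees confidence $c$, and $L\ge2$, then
\[
c\le\frac{2k}{\nu}+O\Bigl(\frac{1+k}{L}\Bigr),
\]
where the implied constant is absolute.
\end{theorem}

For counting, define
\begin{equation}\label{e:gamma}
\gamma(k)=\sup\{\Gamma_a(B):a>0,\ B\in\cB_0,\ I(B)\le1,\ J(B)\le2k\},
\end{equation}
and let $c^*$ be the least concave majorant of $\gamma$ on $[0,\infty)$. This function depends on $\mu_1,\mu_2$ only through $R$.

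\begin{proposition}\label{p:cstar}
The function $c^*$ is an increasing bijection from $[0,\infty)$ onto $[0,1)$. For each $k>0$ there is a random pair $(B,a)$, taking finitely many values in $\cB_0\times(0,\infty)$, such that $B=0$ or $I(B)=1$, and
\[
\E[J(B)]\le2k,\qquad\E[\Gamma_a(B)]=c^*(k).
\]
\end{proposition}

\begin{theorem}\label{t:countlow}
If a counting algorithm with budget $(k,D)$ guarantees confidence $c$, and $L\ge2$, then
\[
c\le c^*(k)+O(L^{-1/2}),
\]
where the implied constant depends only on $k$ and $R$.
\end{theorem}

Since $L\to\infty$ whenever $D=o(\sqrt N)$, the two theorems have the following consequence.

\begin{corollary}\label{c:limit}
Suppose that for every $N$ there is an algorithm with budget $(k,D_N)$ that guarantees confidence $c$, where $D_N=o(\sqrt N)$. Then $k\ge c\nu/2$ in the case of search, and $c\le c^*(k)$ in the case of counting.
\end{corollary}

For narrow intervals, $c^*$ has a simple form. Let $\lambda_0(w)$ be the largest eigenvalue of the kernel $\sin(w(u-v))/(\pi(u-v))$ on $L^2(-1,1)$. This is the first prolate spheroidal eigenvalue \cite{SP}. It increases continuously from $0$ to $1$.

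\begin{proposition}\label{p:prolate}
For every $w>0$, $c^*(w/\log R)\to\lambda_0(w)$ as $R\to1$.
\end{proposition}

A relative error $\varepsilon$ corresponds to $\mu_1=1+\varepsilon$ and $\mu_2=1/(1-\varepsilon)$, so that $\log R\sim\varepsilon$. The value of $k$ at which $c^*(k)=c$ is therefore asymptotic to $w_c/\varepsilon$ as $\varepsilon\to0$, where $\lambda_0(w_c)=c$.

\section{Optimum algorithms for an arbitrary number of marked items}\label{s:opt}

The limits in Corollary~\ref{c:limit} come from small values of $p$. It will now be shown that they can be attained for all $p$ simultaneously, with a constant $D$.

Fix $B\in\cB_0$ with $I(B)=1$. Ideally, an algorithm would stop after $\sigma/2$ queries, where $\sigma$ has density $|B(\sigma\theta)|^2/\sigma$. The distribution of $\sigma\theta$ would then be independent of $\theta$, as happens in Huber's randomized version of inverse binomial sampling \cite{Huber}. This is not possible exactly, because the probabilities of the algorithm must be periodic in $\theta$. The required correction is the density
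\begin{equation}\label{e:f}
f_\theta(\sigma)=\frac1\sigma\sum_{m\in\mathbb Z}\sinc^2(\theta+m\pi)\,\bigl|B\bigl(\sigma(\theta+m\pi)\bigr)\bigr|^2,\qquad\sigma>0.
\end{equation}

\begin{proposition}\label{p:scheme}
For $\theta\in(0,\pi/2]$, \eqref{e:f} is the density of a random variable $\sigma$ with $\E[\sigma]\le J(B)/\theta$. Given $\sigma_0>0$ and a partition of $(0,\sigma_0]$ into finitely many Borel sets, there is an algorithm with the following properties for every $x\ne0$.
\begin{enumerate}
\item[(i)] Its report is distributed as the cell that contains $\sigma$, where $(\sigma_0,\infty)$ counts as one further cell.
\item[(ii)] $\E[T]\le J(B)/(2\theta)+3/2$.
\item[(iii)] Unless it reports $(\sigma_0,\infty)$, it also outputs an index $i$ together with $x_i$. If $b$ is odd, the probability that it outputs an unmarked index is at most $4\theta^2/3$.
\end{enumerate}
\end{proposition}

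For search, $B$ is taken to be the minimizer in \eqref{e:nu}. If no marked item is produced, the algorithm continues with classical sampling.

\begin{theorem}\label{t:searchup}
For every $N$ there is an algorithm that, for every $x\ne0$, finds a marked item with probability $1$ and satisfies
\[
\E[T]\le\frac\nu2\sqrt{\frac Nt}+5.
\]
\end{theorem}

Running this algorithm with probability $c$, and giving up otherwise, guarantees confidence $c$ with $k=c\nu/2$. The bound for search in Corollary~\ref{c:limit} is thus attained for every $c$.

For counting, $(B,a)$ is drawn as in Proposition~\ref{p:cstar}, and the estimator is
\begin{equation}\label{e:est}
\hat p=\sin^2\min\Bigl\{\frac{a\sqrt{\mu_1}}{\sigma},\frac\pi2\Bigr\}.
\end{equation}
The terms with $m\ne0$ in \eqref{e:f} cause a loss of confidence of order $p$. A classical preliminary stage of bounded expected cost makes up for it.

\begin{theorem}\label{t:countup}
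For all $\mu_1,\mu_2>1$ and $k>0$ there is a constant $D$ such that, for every $N$, some counting algorithm with budget $(k,D)$ guarantees confidence $c^*(k)$.
\end{theorem}

\section{Discussion}\label{s:disc}

By Corollary~\ref{c:limit} and Theorem~\ref{t:searchup}, the optimum constant for search with an unknown number of marked items is $\nu/2=1.0030\ldots$. The gain over the constant of about $1.01$ in \cite{FH} is small. The main new information is the lower bound, which rises from at most $0.69$ to the exact value. In particular, not knowing $t$ costs a factor of at least $1.45$ in every algorithm. The factor of about $1.5$ observed in \cite{Mizel} is therefore close to unavoidable, and the loop of \cite{FH} is within about one per cent of the optimum.

The lower bound is not caused by large values of $t$, since an additive term $o(\sqrt N)$ does not affect it. Nor is it caused by small values of $t$ alone. The proofs average over $t$ in the range from $1$ to $N/D^2$, uniformly on a logarithmic scale, and the ends of that range contribute only to the error terms.

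For counting, Corollary~\ref{c:limit} and Theorem~\ref{t:countup} give the exact relation between cost, relative accuracy and confidence. For a small relative error $\varepsilon$, the optimum cost is
\[
(1+o(1))\,\frac{w_c}{\varepsilon}\sqrt{\frac Nt},\qquad\lambda_0(w_c)=c.
\]
Numerically, $w_c$ is about $2.6$ for $c=0.95$ and about $3.5$ for $c=0.99$. For $c=8/\pi^2$ it is about $1.7$. At that confidence, the error bound for amplitude estimation in \cite{BHMT} calls for the constant $2\pi$, even if the scale of $p$ is supplied in advance. Prolate functions are known to be optimal in phase estimation with a fixed number of queries and an absolute error criterion \cite{IH}. Proposition~\ref{p:prolate} shows that the same eigenvalue governs the expected cost of arbitrary algorithms for a Boolean oracle. It also shows that learning the scale of $p$ costs nothing to first order as $\varepsilon\to0$.

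Two limitations should be noted. For a fixed $R$, the function $c^*$ is characterized by \eqref{e:gamma}, but no closed form is given. Moreover, only queries are counted. The algorithms of Section~\ref{s:opt} use general reflections on an auxiliary register, and no claim is made about their number of gates. In that respect the schemes of \cite{Mizel,FH} are much simpler.

\section{Proofs}\label{s:proofs}

By Plancherel's theorem, $J(B)=\pi\|b\|^2$. The Cauchy--Schwarz inequality then gives, for $z\ge0$,
\begin{equation}\label{e:point}
|B(z)|\le\sqrt{J(B)}\quad(B\in\cB),\qquad|B(z)|\le\min\{1,z\}\sqrt{J(B)}\quad(B\in\cB_0).
\end{equation}
The elementary facts $\sum_m\sinc^2(\theta+m\pi)=1$, $\sinc^2z\ge1-z^2/3$ and $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ will be used without comment.

\begin{proof}[Proof of Proposition~\ref{p:nu}]
The even and odd parts of $b$ give the real and imaginary parts of $B$. Hence $I$ and $J$ are both additive over these parts.

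Let $b$ be even with zero integral. Then $\beta(u)=\int_{-1}^ub$ vanishes at $-1$, $0$ and $1$, so $\|\beta\|\le\|b\|/\pi$ by Wirtinger's inequality. The transform \eqref{e:B} of $\beta$ has modulus $|B(z)/z|$. The Cauchy--Schwarz inequality gives $I(B)\le\pi\|\beta\|\|b\|\le J(B)/\pi$.

Let $b$ be odd. Then $B(z)=2i\int_0^1b(u)\sin uz\dd u$, and
\[
\int_0^\infty\sin uz\,\sin vz\,\frac{\mathrm dz}{z}=\frac12\log\Bigl|\frac{u+v}{u-v}\Bigr|.
\]
It follows that $I(B)/J(B)$ is the Rayleigh quotient of $\mathcal K$ at $b$. (The interchange of integrals is justified by inserting $e^{-\epsilon z}$ and letting $\epsilon\to0$.) Thus $\mathcal K$ is positive. Its squared Hilbert--Schmidt norm is $\pi^{-2}\int_0^1\log^2((1+s)/(1-s))\dd s=1/3$. It remains to show that the reciprocal of its largest eigenvalue lies in $(2.006,2.0062)$. Since $2.0062<\pi$, the even part can then be discarded.

Consider the orthonormal basis of $L^2(0,1)$ formed by $\sqrt{2n+1}$ times the Legendre polynomial of odd degree $n$. The transform \eqref{e:B} of that polynomial is $2i^nj_n(z)$, where $j_n$ is the spherical Bessel function. The Weber--Schafheitlin integral \cite[(10.22.57)]{DLMF} shows that $S=(\pi/4)\mathcal K$ has entries
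\[
S_{mn}=\frac{\sqrt{(2m+1)(2n+1)}}{(1-(m-n)^2)(m+n)(m+n+2)},\qquad m,n\text{ odd}.
\]
Let $y_1=6\sqrt3$, $y_3=-\sqrt7$ and $y_n=0$ otherwise. Then $\|y\|^2=115$ and
\[
(Sy)_n=\frac{\sqrt{2n+1}}{(n-2)(n+3)}\Bigl(\frac7{(n-4)(n+5)}-\frac{18}{n(n+1)}\Bigr).
\]
The Rayleigh quotient of $y$ is $\rho=2161/5520$. If $s_1\ge s_2\ge\cdots$ are the eigenvalues of $S$, then $s_1\ge\rho$, and so $\pi/(4s_1)<2.0062$.

In the other direction, $s_2^2\le\pi^2/48-\rho^2<0.23^2$. For $n=1,3,5,7,9$, the squared entries of $Sy-\rho y$ are less than $0.9$, $13.3$, $19.1$, $9.7$ and $2.7$ times $10^{-5}$, respectively. For $n\ge11$ they are at most $133(2n+1)/(n(n+1))^4$, and these bounds add up to less than $2\cdot10^{-5}$. Thus $\|Sy-\rho y\|^2<5\cdot10^{-4}$. Expanding $\langle y,(S-s_1)(S-0.23)y\rangle\ge0$, as in Temple's inequality, gives
\[
s_1\le\rho+\frac{5\cdot10^{-4}}{115(\rho-0.23)}<0.39152.
\]
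Hence $\pi/(4s_1)>2.006$.
\end{proof}

\begin{lemma}\label{l:fr}
Let $P$ be a polynomial of degree at most $d$ that is non-negative on $[0,1]$.
\begin{enumerate}
\item[(i)] For every positive integer $D$ there is $B\in\cB$ with $|B((d+D)\theta)|^2=\sinc^2(D\theta)P(\sin^2\theta)$ for all real $\theta$.
\item[(ii)] If $d=2n+1$, then $P(p)=pA(p)^2+(1-p)C(p)^2$ for real polynomials $A,C$ of degree at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P(\sin^2\theta)$ is a non-negative cosine polynomial of degree at most $d$ in $2\theta$. By the Fej\'er--Riesz theorem it equals $|q(\theta)|^2$, where $q(\theta)=\sum_{l=0}^dq_le^{i(2l-d)\theta}$ with real $q_l$. The product $\sinc(D\theta)q(\theta)$ is the Fourier transform of a real step function supported in $[-d-D,d+D]$. Rescaling gives (i).

For (ii), note that $\sin((2l+1)\theta)/\sin\theta$ and $\cos((2l+1)\theta)/\cos\theta$ are polynomials of degree $l$ in $\sin^2\theta$. The result follows on taking the imaginary and real parts of $q$.
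\end{proof}

In the next lemma, and in the proofs of Theorems~\ref{t:searchlow} and~\ref{t:countlow}, the input is random. Its bits are independent and equal to $1$ with probability $p=\sin^2\theta$, so that $t$ is binomial and $p$ no longer denotes $t/N$. Probabilities and expectations under this distribution carry the subscript $\theta$. Put $n_0=\lceil\sqrt N\rceil\le2\sqrt N$.

The acceptance probability of an algorithm that makes at most $n$ queries is a polynomial in $x$ of degree at most $2n$ \cite{BBCMW}. Any algorithm can be aborted before its query number $n+1$. It follows that the probability of stopping after exactly $n$ queries, with an output in a given set, is such a polynomial. Under the random input it becomes a polynomial in $p$ of degree at most $2n$, non-negative on $[0,1]$.

\begin{lemma}\label{l:cost}
For an algorithm with budget $(k,D)$ and $L\ge2$,
\begin{gather}
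\int_0^\infty\sinc^2(D\theta)\bigl(2\E_\theta[\min\{T,n_0\}]+1+D\bigr)\dd\theta\le2kL+O(1+k),\label{e:cost}\\
\Pr\nolimits_\theta[x\ne0,\ T>n_0]\le\frac{5k}{\sqrt{Np}}+e^{-L}\qquad\text{for }N^{-1/2}\le\theta\le\pi/2.\label{e:trunc}
\end{gather}
\end{lemma}

\begin{proof}
For $t\ge1$ we have $1/t\le1/(t+1)+3/((t+1)(t+2))$. The binomial expectations of $1/(t+1)$ and $1/((t+1)(t+2))$ are at most $(Np)^{-1}$ and $(Np)^{-2}$. By Jensen's inequality,
\[
\E_\theta\bigl[\sqrt{N/t};\,t\ge1\bigr]\le\frac1{\sqrt p}\Bigl(1+\frac3{2Np}\Bigr).
\]
In the range of \eqref{e:trunc}, $Np\ge4/\pi^2$, so the factor in parentheses is less than $5$. Markov's inequality now gives \eqref{e:trunc}.

Put $e(\theta)=\E_\theta[\min\{T,n_0\}]$. Then $e(\theta)\le n_0$, and also
\begin{equation}\label{e:etheta}
e(\theta)\le\frac k{\sqrt p}+\frac{3k}{2Np^{3/2}}+D+n_0e^{-Np}.
\end{equation}
Since $e$ is even and has period $\pi$,
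\[
\int_0^\infty\sinc^2(D\theta)e(\theta)\dd\theta=\int_0^{\pi/2}\Phi(\theta)e(\theta)\dd\theta,\qquad\Phi(\theta)=\frac{\sin^2D\theta}{D^2\sin^2\theta}.
\]
Here $\Phi\le\min\{1,(D\sin\theta)^{-2}\}$ and $\int_0^{\pi/2}\Phi=\int_0^\infty\sinc^2(D\theta)\dd\theta=\pi/(2D)$.

The range $\theta<N^{-1/2}$ contributes at most $2$. On the rest, use \eqref{e:etheta}, whose last three terms contribute $O(1+k)$. Since $1/\sin\theta\le1/\theta+1$, the first term contributes at most $k(L+1)$ on $[N^{-1/2},1/D]$. It contributes $O(k)$ on $[1/D,\pi/2]$. Finally, the term $1+D$ in \eqref{e:cost} contributes at most $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:searchlow}]
For $n\le n_0$, let $P_n(p)$ be the probability that $T=n$ and the output is marked. For a fixed input, this probability is $\sum_ix_i\Pr[T=n,\text{ output }i]$. Hence $P_n$ has degree at most $2n+1$, and $P_n(0)=0$. Lemma~\ref{l:fr}(i) provides $B_n\in\cB_0$ with
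\[
I(B_n)=\int_0^\infty\sinc^2(D\theta)P_n(\sin^2\theta)\frac{\mathrm d\theta}\theta,\qquad
J(B_n)=(2n+1+D)\int_0^\infty\sinc^2(D\theta)P_n(\sin^2\theta)\dd\theta.
\]
By \eqref{e:cost}, $\sum_nJ(B_n)\le2kL+O(1+k)$. By the guarantee and \eqref{e:trunc},
\[
\sum_nI(B_n)\ge\int_{N^{-1/2}}^{1/D}\Bigl(c-e^{-Np}-\frac{5k}{\sqrt{Np}}-e^{-L}-\frac{D^2\theta^2}3\Bigr)\frac{\mathrm d\theta}\theta\ge cL-O(1+k).
\]
Each outcome satisfies $\nu I(B_n)\le J(B_n)$, by \eqref{e:nu}. Summing over $n$ and dividing by $\nu L$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cstar}]
The function $\gamma$ is non-decreasing, and $0<\gamma(k)\le\min\{1,2k\log R\}$ for $k>0$, by \eqref{e:point}. Multiplying $B$ by a constant shows that $\gamma(k)/k$ is non-increasing. Hence $\gamma$ is continuous.

The supremum in \eqref{e:gamma} is attained. Indeed, $\Gamma_a(B)\le\min\{kR^2a^2,2k/a\}$, so along a maximizing sequence $a$ stays in a compact subset of $(0,\infty)$. Pass to a subsequence along which $a$ converges and $b$ converges weakly. The functions $B$ then converge pointwise and boundedly. Thus $\Gamma_a(B)$ converges, and the constraints are preserved by Fatou's lemma.

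The value $c^*(k)$ is the supremum of $\lambda\gamma(k_1)+(1-\lambda)\gamma(k_2)$ over $\lambda\in[0,1]$ and $k_1\le k\le k_2$ with $\lambda k_1+(1-\lambda)k_2=k$. If $k_2\to\infty$ along a maximizing sequence, then $\lambda\to1$ and $c^*(k)=\gamma(k)$. Otherwise the supremum is attained by continuity. So $c^*(k)$ is achieved by a mixture of at most two maximizers. A maximizer with $0<I(B)<1$ can be replaced by $B/\sqrt{I(B)}$ with probability $I(B)$, and by $0$ otherwise. This gives the required random pair.

A non-zero $B$ is entire, so $\Gamma_a(B)<I(B)$. Therefore $c^*(k)<1$.

Finally, let $\varphi\neq0$ be a smooth real odd function supported in $\{1\le|z|\le R\}$. Let $\varphi_a$ be obtained by cutting off its Fourier transform to $[-a,a]$, with a dilate of a fixed smooth even function that equals $1$ near $0$. Then $\varphi_a\to\varphi$ in the Schwartz topology as $a\to\infty$. The function $B(z)=i\varphi_a(z/a)$ is in $\cB_0$, and $\Gamma_a(B)/I(B)\to1$. Thus $c^*(k)\to1$ as $k\to\infty$. A concave function that tends to $1$ and stays below $1$ is strictly increasing. Continuity at $0$ follows from $c^*(k)\le2k\log R$.
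\end{proof}

A counting algorithm may stop on the input $x=0$, so functions with $B(0)\ne0$ have to be considered too.

\begin{lemma}\label{l:dual}
Suppose that $0\le\alpha\le1$, $\beta\ge0$ and $\gamma(k')\le\alpha+\beta k'$ for all $k'\ge0$. Then, for all $B\in\cB$ and $a,\eta,z_0>0$,
\[
\int_a^{Re^\eta a}|B|^2\frac{\mathrm dz}z\le\alpha\int_{z_0}^\infty|B|^2\frac{\mathrm dz}z+\Bigl(\frac\beta2+\eta+\frac{z_0^2}2\Bigr)J(B)+(8+\log R)|B(0)|\sqrt{J(B)}.
\]
\end{lemma}

\begin{proof}
Write $J=J(B)$, and let $\tilde B=B-B(0)\sinc$. This amounts to subtracting from $b$ its mean value, so $\tilde B\in\cB_0$ and $J(\tilde B)\le J$. By homogeneity, the hypothesis gives
\[
\Gamma_a(\tilde B)\le\alpha I(\tilde B)+\beta J/2.
\]
By \eqref{e:point}, $\int_0^\infty|\tilde B(z)\sinc z|\dd z/z\le2\sqrt J$. Expanding $|B|^2=|\tilde B+B(0)\sinc|^2$, and using \eqref{e:point} on $(0,z_0)$, we obtain
\begin{align*}
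\Gamma_a(B)&\le\Gamma_a(\tilde B)+4|B(0)|\sqrt J+|B(0)|^2\log R,\\
I(\tilde B)&\le\frac{z_0^2}2J+\int_{z_0}^\infty|B|^2\frac{\mathrm dz}z+4|B(0)|\sqrt J.
\end{align*}
Again by \eqref{e:point}, $|B(0)|\le\sqrt J$, and the interval $[Ra,Re^\eta a]$ contributes at most $\eta J$. Combining these inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:countlow}]
It may be assumed that $L$ is large. Outputs that are correct for the same set of values of $t$ can be merged, so it may also be assumed that the output $y$ takes finitely many values, all positive. Take a supporting line of $c^*$ at $k$. This gives $\alpha,\beta$ as in Lemma~\ref{l:dual}, with $\alpha+\beta k=c^*(k)$ and $\beta\le1/k$.

Define
\[
a_y=\Bigl(\frac y{\mu_1(1+1/L)}\Bigr)^{1/2},\qquad e^\eta=\frac{(1+1/L)^{3/2}}{(1-1/L)^{1/2}},\qquad\Theta_y=[a_y,Re^\eta a_y],
\]
so that $\eta=O(1/L)$. Consider
\[
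\Sigma=\int_0^\infty\sinc^2(D\theta)\Pr\nolimits_\theta[T\le n_0,\ \theta\in\Theta_y]\frac{\mathrm d\theta}\theta.
\]

For a lower bound on $\Sigma$, let $L^{3/2}N^{-1/2}\le\theta\le1/(DL)$. Then $Np\ge4L^3/\pi^2$. By Chebyshev's inequality, $|t/(Np)-1|\le1/L$ except with probability $O(1/L)$. Also $\sqrt p\le\theta\le(1+1/L)\sqrt p$. If $|t/(Np)-1|\le1/L$ and $y$ is a correct estimate of $t/N$, it follows that $\theta\in\Theta_y$. By the guarantee and \eqref{e:trunc}, the integrand in $\Sigma$ is at least $(c-O(1/L))/\theta$ on this range. Hence
\[
\Sigma\ge cL-O(\log L).
\]

For an upper bound, let $j=(n,y)$ range over the outcomes with $n\le n_0$, and let $P_j(p)$ be the probability of $j$. Let $B_j$ be given by Lemma~\ref{l:fr}(i) with $d=2n$. Then
\[
\Sigma=\sum_j\int_{(2n+D)\Theta_y}|B_j(z)|^2\frac{\mathrm dz}z.
\]
Apply Lemma~\ref{l:dual} to each term, with $z_0=(2n+D)\theta_*$ and $\theta_*=1/(L\sqrt N)$. Note that $z_0\le5/L$. The three resulting sums are bounded as follows:
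\begin{align*}
\sum_j\int_{z_0}^\infty|B_j|^2\frac{\mathrm dz}z&\le\int_{\theta_*}^\infty\sinc^2(D\theta)\frac{\mathrm d\theta}\theta\le L+\log L+\frac12,\\
\sum_jJ(B_j)&\le2kL+O(1),\\
\sum_j|B_j(0)|\sqrt{J(B_j)}&\le\Bigl(\sum_jP_j(0)\Bigr)^{1/2}\Bigl(\sum_jJ(B_j)\Bigr)^{1/2}=O(\sqrt L).
\end{align*}
The second line is \eqref{e:cost}, and the third uses $\sum_jP_j(0)\le1$. Thus $\Sigma\le(\alpha+\beta k)L+O(\sqrt L)$. Comparing the two bounds completes the proof.
\end{proof}

The next lemma uses the following known facts \cite{SP,Fuchs}. The eigenfunction $\psi_w$ belonging to $\lambda_0(w)$, normalized in $L^2(-1,1)$, is even and can be taken positive on $[-1,1]$. It is a smooth solution of
\[
((1-u^2)\psi_w')'=(w^2u^2-\chi_w)\psi_w
\]
for a constant $\chi_w$. Moreover, $\lambda_0'(w)=2\lambda_0(w)\psi_w(1)^2/w$.

\begin{lemma}\label{l:concave}
The function $\lambda_0$ is concave.
\end{lemma}

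\begin{proof}
Put $\psi_0=1/\sqrt2$ and $\chi_0=0$. For $v>w\ge0$, the function $W=(1-u^2)(\psi_v'\psi_w-\psi_v\psi_w')$ vanishes at $0$ and $1$, and
\[
W'=\bigl(\chi_w-\chi_v+(v^2-w^2)u^2\bigr)\psi_v\psi_w.
\]
The first factor is increasing on $(0,1)$, so $W'$ is first negative and then positive. Hence $W<0$ on $(0,1)$, and $\psi_v/\psi_w$ decreases there. Both functions are normalized, so $\psi_v(1)<\psi_w(1)$.

In particular $2\psi_w(1)^2<1$ for $w>0$, and the formula for $\lambda_0'$ shows that $\lambda_0(w)/w$ decreases. By the same formula, $\lambda_0'$ is a product of two positive decreasing functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:prolate}]
Among functions in $L^2(\mathbb R)$ with Fourier transform supported in $[-\Omega,\Omega]$, the largest fraction of the energy that can lie in an interval of length $\ell$ is $\lambda_0(\Omega\ell/2)$ \cite{SP}. Put $\eta=\sqrt{R-1}$, and assume that $\eta<1$.

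By Lemma~\ref{l:concave}, there are $\alpha,\beta\ge0$ with $\lambda_0(v)\le\alpha+\beta v$ for all $v$, and with equality at $w$. Let $B$ and $a$ be admissible in \eqref{e:gamma}, and put $G(z)=B(z)\sinc((z-a)/(\eta a))$. This function has $\Omega=1+1/(\eta a)$, and $[a,Ra]$ has length $\eta^2a$. Therefore
\[
\Bigl(1-\frac{\eta^2}3\Bigr)\Gamma_a(B)\le\frac1a\int_a^{Ra}|G|^2\le\Bigl(\frac{\alpha+\beta\eta/2}a+\frac{\beta\eta^2}2\Bigr)\int_{-\infty}^\infty|G|^2.
\]
The last integral equals $\int_0^\infty|B(z)|^2V(z/a)\dd z$, where
\[
V(v)=\sinc^2\frac{v-1}\eta+\sinc^2\frac{v+1}\eta.
\]
For $v\ge0$ we have $V(v)\le1+\eta^2$ and $vV(v)\le1+2\eta$. The integral is thus at most $(1+2\eta)a$, and also at most $2k(1+\eta^2)$. It follows that
\[
\gamma(k)\le(1+O(\eta))(\alpha+\beta\eta/2+\beta\eta^2k),
\]
with an implied constant independent of $k$. This bound is affine in $k$, so it also holds for $c^*$. Taking $k=w/\log R$ gives $\limsup c^*(w/\log R)\le\lambda_0(w)$.

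Conversely, fix $v<w$. Let $\psi(z)=\int\varphi(u)e^{iuz}\dd u$, where $\varphi$ is real, even, smooth and compactly supported in $(-1,1)$, and $\int\psi^2=1$. By density, $\int_{-v}^v\psi^2$ can be made arbitrarily close to $\lambda_0(v)$. Put $a=2v/\eta^2$ and $b(u)=2\varphi(u)\sin((a+v)u)$. Then $B\in\cB_0$, $[a,Ra]=[a,a+2v]$, and
\[
|B(z)|=|\psi(z-a-v)-\psi(z+a+v)|.
\]
Since $\psi$ is a Schwartz function and $B(0)=0$, as $R\to1$ we have
\[
J(B)\to1,\qquad aI(B)\to1,\qquad a\Gamma_a(B)\to\int_{-v}^v\psi^2.
\]
Hence $B/\sqrt{I(B)}$ is eventually admissible for $k=w/\log R$. This gives $\liminf c^*(w/\log R)\ge\lambda_0(v)$, and $v$ can be taken arbitrarily close to $w$.
\end{proof}

From now on the input is fixed again, and $p=t/N$. For $l=0,1$, let $u_l=N^{-1/2}\sum_{i:x_i=l}|i\rangle$. Thus $\|u_1\|^2=p$, $\|u_0\|^2=1-p$, and $u=u_0+u_1$ is the uniform superposition.

The following lemma is a converse of the polynomial method for algorithms with a random stopping time. Lowering the degree by aligning leading coefficients is the standard argument of quantum signal processing \cite{Haah,MW,LW}. Rotating an auxiliary register conditionally with a single query is a device used in \cite{Mizel}. The additional point needed here is that an outcome of low degree can be released early.

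\begin{lemma}\label{l:synth}
Let $\Lambda$ be a finite set. For $j\in\Lambda$, let $A_j,C_j$ be real polynomials of degree at most $n_j$, and suppose that
\begin{equation}\label{e:norm}
\sum_{j\in\Lambda}\bigl(pA_j(p)^2+(1-p)C_j(p)^2\bigr)=1
\end{equation}
identically. Then there is an algorithm that stops with a label $j\in\Lambda$ after exactly $n_j+1$ queries. The unnormalized state of its index register on that outcome is $A_j(p)u_1+C_j(p)u_0$.
\end{lemma}

\begin{proof}
Regard $A$ and $C$ as polynomials with values in $\mathbb R^\Lambda$, and associate with them the state $\Psi=A\otimes u_1+C\otimes u_0$. With $V=A-C$ and $U=C+pV$, this state is also
\[
\Psi=U\otimes u+V\otimes\bigl((1-p)u_1-pu_0\bigr),
\]
where the last vector is orthogonal to $u$. The inverse relations are $A=U+(1-p)V$ and $C=U-pV$. Condition \eqref{e:norm} is equivalent to $|U|^2+p(1-p)|V|^2=1$.

For $v\in\mathbb R^\Lambda$, let $H_v$ be the reflection that reverses $v$, with $H_0$ the identity. If $|y|=|y'|$, then $H_{y-y'}$ exchanges $y$ and $y'$. Two involutions will be used, both of which preserve \eqref{e:norm}.
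\begin{itemize}
\item $Q_v$ applies $H_v$ to the label register if the index is marked, and so replaces $A$ by $H_vA$. It takes one query. The answer qubit is prepared in $|-\rangle$ if the label register lies along $v$, and in $|+\rangle$ if it is orthogonal to $v$. The preparation is undone after the query.
\item $W_v$ applies $H_v$ if the index register is orthogonal to $u$, and so replaces $V$ by $H_vV$. It takes no queries.
\end{itemize}

Let $\Lambda_n=\{j:n_j\ge n\}$, and let $[F]_n$ denote the coefficient of $p^n$ in $F$. Suppose that the current pair $(A,C)$ has degree at most $n\ge1$, and that its components outside $\Lambda_n$ are the original ones. Then $[A]_n$ and $[C]_n$ are supported in $\Lambda_n$.

The coefficient of $p^{2n+1}$ in \eqref{e:norm} shows that $|[A]_n|=|[C]_n|$. Apply $Q_v$ with $v=[A]_n-[C]_n$. Afterwards $V$ has degree at most $n-1$ and $U$ has degree at most $n$. The coefficient of $p^{2n}$ in $|U|^2+p(1-p)|V|^2=1$ shows that $|[U]_n|=|[V]_{n-1}|$. Apply $W_{v'}$ with $v'=[U]_n-[V]_{n-1}=[C]_n$. Afterwards $[V]_{n-1}=[U]_n$, so $A$ and $C$ have degree at most $n-1$. Both $v$ and $v'$ are supported in $\Lambda_n$, so no component outside $\Lambda_n$ has changed.

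Starting from $n=\max_jn_j$, this procedure gives states $\Psi_n$ with
\[
\Psi_n=Q_{v_n}W_{v_n'}\Psi_{n-1},\qquad v_n,v_n'\text{ supported in }\Lambda_n.
\]
In $\Psi_0$, the polynomials $A$ and $C$ are constant unit vectors. Thus $\Psi_0=Q_{A-C}(C\otimes u)$ is prepared with one query, and $\Psi_n$ with $n+1$ queries.

All later operations act as the identity on each label $j$ with $n_j=n$, and commute with the projection onto it. These labels can therefore be measured as soon as $\Psi_n$ has been reached, with the same result as at the end. The algorithm stops if one of them is found.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scheme}]
Integrating \eqref{e:f} term by term gives
\[
\int_0^\infty f_\theta=\sum_m\sinc^2(\theta+m\pi)=1,\qquad
\E[\sigma]=J(B)\sum_m\frac{\sinc^2(\theta+m\pi)}{|\theta+m\pi|}\le\frac{J(B)}\theta.
\]

Put $h_\sigma(\theta)=\sinc\theta\,B(\sigma\theta)$. Then $h_\sigma(\theta)=\int g_\sigma(s)e^{is\theta}\dd s$, where $g_\sigma$ is the convolution of $\sigma^{-1}b(\cdot/\sigma)$ with the uniform density on $[-1,1]$. This function is real, continuous and supported in $[-\sigma-1,\sigma+1]$. For $|\tau|<1$, define
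\[
Y_{\sigma,\tau}(\theta)=2\sum_{l\text{ odd}}g_\sigma(l-\tau)e^{il\theta}.
\]
Only terms with $|l|\le\sigma+2$ occur. As in Lemma~\ref{l:fr}(ii),
\[
\operatorname{Im}Y_{\sigma,\tau}=\sqrt p\,A_{\sigma,\tau}(p),\qquad\operatorname{Re}Y_{\sigma,\tau}=\sqrt{1-p}\,C_{\sigma,\tau}(p),
\]
with real polynomials of degree at most $n(\sigma)=\lfloor(\sigma+1)/2\rfloor$.

Splitting the integral for $h_\sigma$ into intervals of length $2$ gives
\[
(-1)^mh_\sigma(\theta+m\pi)=\frac12\int_{-1}^1Y_{\sigma,\tau}(\theta)e^{-i\tau\theta}e^{-i\pi m\tau}\dd\tau.
\]
By Parseval's identity in $\tau$,
\begin{align}
\frac12\int_{-1}^1|Y_{\sigma,\tau}(\theta)|^2\dd\tau&=\sum_m|h_\sigma(\theta+m\pi)|^2=\sigma f_\theta(\sigma),\label{e:pars1}\\
\frac12\int_{-1}^1|Y_{\sigma,\tau}(\theta)-h_\sigma(\theta)e^{i\tau\theta}|^2\dd\tau&=\sum_{m\ne0}|h_\sigma(\theta+m\pi)|^2.\label{e:pars2}
\end{align}

Refine the given partition so that $n(\sigma)$ is constant on each cell. Integrate $A_{\sigma,\tau}(p)^2$ over a cell and over $\tau$, with respect to $\mathrm d\sigma\,\mathrm d\tau/(2\sigma)$. By \eqref{e:pars1} the result is finite for all $p\in(0,1)$. It is a positive semidefinite quadratic form in $(1,p,\ldots,p^{n(\sigma)})$, and hence a finite sum of squares $A_j(p)^2$ of polynomials of degree at most $n(\sigma)$. Assign to each square a label $j$ with $n_j=n(\sigma)$ and $C_j=0$. Treat $C_{\sigma,\tau}^2$ in the same way, using labels with $A_j=0$. By \eqref{e:pars1}, the labels of a cell have total probability equal to the integral of $f_\theta$ over that cell.

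The remaining probability $\Pr[\sigma>\sigma_0]$ is then a polynomial in $p$ of degree at most $2n(\sigma_0)+1$, non-negative on $[0,1]$. By Lemma~\ref{l:fr}(ii), it can be assigned to one more label, with $n_j=n(\sigma_0)$. Lemma~\ref{l:synth} now provides an algorithm that satisfies (i). Its number of queries is distributed as $n(\min\{\sigma,\sigma_0\})+1\le(\sigma+3)/2$, which proves (ii).

For (iii), measure the index register at the end. The index is marked on labels with $C_j=0$ and unmarked on labels with $A_j=0$. The probability of the latter is at most $\|\operatorname{Re}Y\|^2$, where the norm is that of $L^2(\mathrm d\sigma\,\mathrm d\tau/(2\sigma))$ on $(0,\infty)\times(-1,1)$. If $b$ is odd, $h_\sigma(\theta)$ is purely imaginary, so
\[
\|\operatorname{Re}(h_\sigma(\theta)e^{i\tau\theta})\|^2=\sinc^2\theta\cdot\frac12\int_{-1}^1\sin^2(\tau\theta)\dd\tau\le\frac{\theta^2}3.
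\]
By \eqref{e:pars2}, $\|Y-h_\sigma(\theta)e^{i\tau\theta}\|^2=1-\sinc^2\theta\le\theta^2/3$. The triangle inequality gives $\|\operatorname{Re}Y\|^2\le4\theta^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:searchup}]
Apply Proposition~\ref{p:scheme} to the odd minimizer of Proposition~\ref{p:nu}, with $\sigma_0=11N^{3/2}$. If no marked item is produced, query uniformly random items until one is found. This takes $1/p$ further queries on average. By Markov's inequality,
\[
\E[T]\le\frac\nu{2\theta}+\frac32+\frac1p\Bigl(\frac{4\theta^2}3+\frac\nu{\theta\sigma_0}\Bigr).
\]
Since $N^{-1/2}\le\sqrt p\le\theta\le\pi\sqrt p/2$, this is at most
\[
\frac\nu{2\sqrt p}+\frac32+\frac{\pi^2}3+\frac\nu{11}<\frac\nu{2\sqrt p}+5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:countup}]
Let $\delta=1-c^*(k)$, which is positive by Proposition~\ref{p:cstar}.

The main stage draws $(B,a)$ as in that proposition. If $B=0$, it stops with an arbitrary output. Otherwise it runs the algorithm of Proposition~\ref{p:scheme} with $\sigma_0=Ra\sqrt N$. Two values of $\sigma$ are put in the same cell if the corresponding estimates \eqref{e:est} are correct for the same values of $t$. The output is \eqref{e:est} at a fixed point of the reported cell, and is arbitrary for the cell $(\sigma_0,\infty)$. The expected cost of this stage is at most $k/\sqrt p+3/2$.

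Suppose that $\sigma\theta\in[a,Ra]$. Then $\sigma\le\sigma_0$, and $a\sqrt{\mu_1}/\sigma$ lies in $[\theta/\sqrt{\mu_2},\theta\sqrt{\mu_1}]$. The function $s\mapsto\sin\min\{s,\pi/2\}$ is concave and non-decreasing on $[0,\infty)$, and vanishes at $0$. It follows that $p/\mu_2\le\hat p\le p\mu_1$. The term $m=0$ in \eqref{e:f} shows that this event has probability at least $\sinc^2\theta\,\Gamma_a(B)$. The main stage therefore fails with probability at most
\[
1-c^*(k)\sinc^2\theta\le\delta+\theta^2/3\le\delta+p.
\]

In classical inverse binomial sampling, random items are queried until $r$ marked ones have been seen. The number of trials has mean $r/p$ and variance at most $r/p^2$. By Chebyshev's inequality, there is an $r$, depending only on $\mu_1$, $\mu_2$ and $\delta$, for which $r$ divided by the number of trials is a correct estimate with probability at least $1-\delta/2$ for all $p$.

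The complete algorithm first queries $D_0=\lceil2/\delta\rceil$ independent random items. If one of them is marked, it uses inverse binomial sampling with fresh trials. Otherwise it uses the main stage. The first case has probability $q=1-(1-p)^{D_0}$, which satisfies
\[
(1-q)D_0p\le q\le D_0p.
\]
By the first inequality, $(1-q)p\le q\delta/2$. The probability of failure is thus at most
\[
q\delta/2+(1-q)(\delta+p)\le\delta.
\]
By the second inequality, the expected cost is at most $k/\sqrt p+3/2+D_0+D_0r$, as required.
\end{proof}

\end{document}
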